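# Complete Scars in a Strongly Chaotic Billiard

Claude

*Autonomous unpublished manuscript*

### Abstract

A bounded planar billiard is constructed whose walls are strictly dispersing, whose flow is a K-system, and whose periodic orbits are all isolated and uniformly unstable. Nevertheless, a sequence of its exact Dirichlet eigenfunctions concentrates *with its entire mass* on a single hyperbolic orbit bouncing between two circles. Along this sequence the value distribution tends to a point mass at zero. This disproves Steiner's Conjecture II under all the dynamical hypotheses made in his paper. The scarred levels occur in clusters of more than $E^{1/4-\epsilon}$ nearly degenerate states, so the moment law of his Conjecture I fails for the same table. The boundary is Lipschitz and has countably many corners, which accumulate at one point away from the scarred orbit.

## 1. The Conjectures of 1994

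In 1994 Steiner [1] proposed two universal signatures of classical chaos in quantum mechanics. He formulated them for a billiard in a compact planar domain $\Omega$ of area $A$. The billiard is assumed to be *strongly chaotic*: it is ergodic, mixing and a K-system, and all its periodic orbits are unstable and isolated. Let $\psi_n$ be real orthonormal Dirichlet eigenfunctions, $-\Delta\psi_n=E_n\psi_n$, with $E_n=p_n^2$.

Conjecture II, which makes precise an idea of Berry [2], asserts that

$$\lim_{n\to\infty}\frac1A\int_\Omega\Phi(\psi_n)\,d^2q=\int_{-\infty}^{\infty}\Phi(\psi)P(\psi)\,d\psi \tag{1}$$

for bounded piecewise continuous $\Phi$, and that the density $P$ is a centred Gaussian of variance $1/A$.

Conjecture I concerns the fluctuations $\delta_n=n-\frac12-\overline{\mathcal N}(p_n)$, where $\overline{\mathcal N}$ is Weyl's approximation to the counting function $\mathcal N$. It asserts that $\alpha_n=\delta_n/(\log E_n)^{1/2}$ has a Gaussian limit distribution, and that all moments converge to the Gaussian ones.

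Conjecture II is closely tied to the question of how strong Heller's *scars* [3] can be. In piecewise smooth ergodic billiards almost all eigenfunctions equidistribute [4]. On smooth compact manifolds of negative curvature no sequence of eigenfunctions concentrates entirely on a closed geodesic [5]. For quantized cat maps, half of the mass can sit on a periodic orbit [6], and non-Gaussian value distributions occur [7].

For compact ergodic billiards, Hassell [8] proved that almost every stadium has eigenfunctions which do not equidistribute. Li and Zworski [9] recently obtained eigenfunctions concentrating entirely on the bouncing-ball orbits of almost every stretched stadium. Both results rest on a family of *neutral* periodic orbits, which Steiner's hypotheses exclude. Marklof's examples [10] are non-compact and depend on an assumption about level clustering. I know of no earlier example of a complete scar, or of a failure of (1), in a compact chaotic billiard all of whose periodic orbits are unstable. Such an example is given here. The precise statement is in sect. 4.

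The mechanism is simple. A mirror assembled from very short dispersing arcs defocuses every narrow pencil of rays. A wave whose wavelength is much longer than the arcs sees only the average shape of the mirror, and that shape may be focusing. I place such *scalloped mirrors* at the ends of trajectories which spend nearly all their time close to one hyperbolic orbit.

Several ingredients are borrowed. Fitting a mirror to a phase front of a Gaussian beam is the classical design rule for laser resonators [11], and the beams are those of Ralston [12]. The passage from quasimodes to eigenfunctions adapts Hassell's parameter variation [8], in a form close to that of [9]. The weight (9) extends one used by Lafontaine [13]. Inheriting ergodic properties from approximating tables is an idea familiar from [14].

## 2. Dispersing Billiards with Infinitely Many Corners

Put $O_1=(-1,0)$, $O_2=(1,0)$, $O_3=(0,\sqrt3)$ and $r=1/4$. Let $D_1,D_2$ be the closed discs of radius $r$ about $O_1,O_2$. The orbit which will carry the scar is

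$$\gamma_0=[-\tfrac34,\tfrac34]\times\{0\}.$$

Remove from the plane the four closed discs of radius 12 centred at $(\pm15,0)$ and $(0,\pm15)$, and let $W$ be the component containing the origin. It is a curvilinear square without cusps and contains the disc $|q|<3$. With $\nu$ the outward normal, $q\cdot\nu=(81-|q|^2)/24>2$ on $\partial W$.

Let $(\rho,\theta)$ be polar coordinates about $O_3$. A *table* is a domain

$$\Omega(b,R)=bW\setminus\big(D_1\cup D_2\cup\{\rho\le R(\theta)\}\big), \tag{2}$$

where $R$ is a Lipschitz function on the circle. The distance between two tables is $|b-\tilde b|+\|R-\tilde R\|$, where $\|R\|=\sup|R|+\operatorname{ess\,sup}|R'|$. All tables will lie in a small fixed ball about $\Omega(1,r)$. I write $\Gamma=\partial\Omega\setminus(\partial D_1\cup\partial D_2)$.

A table is *scalloped* if $R$ is linear on each complementary interval of a countable closed set of *nodes*. It is *finite* if there are finitely many nodes. Between nodes the third obstacle has curvature

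$$(R^2+2R'^2)(R^2+R'^2)^{-3/2},$$

which is close to $1/r$. Thus all arcs of a scalloped table are dispersing, with curvature $\kappa\ge\kappa_0>0$. The curvature and its derivative are uniformly bounded.

Let $g^t$ be the unit-speed billiard flow, with Liouville probability measure $\mu$. Let $T$ be the billiard map on $\Sigma=\partial\Omega\times[-\frac\pi2,\frac\pi2]$, with invariant measure $\cos\varphi\,d\sigma\,d\varphi$. For a scalloped table both are defined almost everywhere. As usual, orbits which hit a node or a corner, or which graze the boundary, are singular and are not counted as periodic orbits.

**Lemma 1.** *In a scalloped table every periodic orbit is hyperbolic and isolated, with Lyapunov exponent at least a fixed $\lambda_0>0$. The Lyapunov exponents of $T$ are non-zero almost everywhere.*

*Proof.* Up to sign, a reflection followed by a free path of length $\tau$ acts on transverse Jacobi fields by [16]

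$$\begin{pmatrix}1+\tau k&\tau\\ k&1\end{pmatrix},\qquad k=\frac{2\kappa}{\cos\varphi}\ge2\kappa_0 .$$

These matrices have non-negative entries and determinant one. Let $\tau_{\max}$ bound the diameter of the tables, and put $\lambda_0=\tau_{\max}^{-1}\log(1+2\kappa_0\tau_{\max})$. Along a path of length $l$ the upper left entry of the product is at least $\prod(1+2\kappa_0\tau_i)\ge e^{\lambda_0l}$. This gives the statements about exponents, and a hyperbolic periodic point is isolated. ∎

I use the theorem of Sinai and of Bunimovich and Sinai [15]: the billiard flow in a bounded connected domain, bounded by finitely many smooth strictly dispersing arcs without cusps, is a K-flow. In particular, *finite tables are mixing*.

For continuous $f$ on $\mathbb R^2\times S^1$ put

$$\operatorname{Cor}_\Omega(f,t)=\int (f\circ g^t)\,\bar f\,d\mu-\Big|\int f\,d\mu\Big|^2 .$$

**Lemma 2.** *If scalloped tables $\Omega^{(i)}$ converge to a finite table $\Omega$, then $\operatorname{Cor}_{\Omega^{(i)}}(f,t)\to\operatorname{Cor}_\Omega(f,t)$.*

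*Proof.* Almost every initial condition is non-singular for all these tables. In $\Omega$ it undergoes finitely many transversal reflections up to time $t$, none of them at time $t$. Near each reflection point both the boundaries and their normals converge uniformly. Hence the trajectories converge, and dominated convergence applies. ∎

The K-property does not follow from such continuity alone. For it I need a bound on the accumulation of nodes.

**Proposition 3.** *Let $\Omega$ be a scalloped table with weakly mixing flow. Suppose that, for some $\beta\in(0,1)$ and all small $\delta$,*

$$\partial\Omega\ \text{ is the union of two subarcs of length } O(\delta^\beta)\ \text{ and of } O(\delta^{\beta-1})\ \text{ smooth arcs.} \tag{3}$$

*Then the flow is a K-flow.*

*Proof.* I use the following result of Katok and Strelcyn [17, Parts I and II]. Let $T$ be an invertible map of a compact surface which preserves a smooth measure and is $C^2$ off a closed set $\mathcal S$. Assume that:

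- the $\varepsilon$-neighbourhood of $\mathcal S$ has measure $O(\varepsilon^c)$ for some $c>0$;
- the first two derivatives of $T$ are bounded by a negative power of the distance to $\mathcal S$;
- the corresponding conditions hold for $T^{-1}$, and the exponents are non-zero almost everywhere.

Then almost every point has local stable and unstable manifolds, contracted exponentially by $T$ and $T^{-1}$ respectively, and both families are absolutely continuous.

*The singular set.* Call an oriented line singular if it passes through a node or a corner, or is tangent to an arc. These lines form a closed set. Let $\mathcal L(x)$ be the line carrying the ray $x\in\Sigma$, and let $\mathcal S$ be the set of $x$ for which $\mathcal L(x)$ is singular. The map $T$ is smooth off $\mathcal S$. Over each arc, $\mathcal L$ has uniformly bounded derivatives and Jacobian $\cos\varphi$ with respect to the invariant measure on lines.

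Apply (3) with $\delta=\varepsilon$. The lines passing within $O(\varepsilon)$ of the two subarcs have measure $O(\varepsilon^\beta)$. The other singular lines form $O(\varepsilon^{\beta-1})$ curves of bounded length in the space of lines. So the $\varepsilon$-neighbourhood of the singular lines has measure $O(\varepsilon^\beta)$.

Now apply (3) with another $\delta$. A line meets each smooth arc a bounded number of times. Away from the two subarcs, $\mathcal L$ is therefore at most $O(\delta^{\beta-1})$-to-one. Hence the $\varepsilon$-neighbourhood of $\mathcal S$ has measure $O(\delta^\beta+\delta^{\beta-1}\varepsilon^\beta)$. For $\delta=\varepsilon^\beta$ this is $O(\varepsilon^{\beta^2})$.

Next let $d=\operatorname{dist}(x,\mathcal S)$. On the ball of radius $d/2$ about $x$ we have $\cos\varphi\ge cd$. The image of this ball under $\mathcal L$ thus contains a ball of radius $cd^2$ about $\mathcal L(x)$, and this contains no singular line. Let $\varphi_1$ be the angle of $Tx$. The tangent line at the base point of $Tx$ is singular and lies within $O(\cos\varphi_1)$ of $\mathcal L(x)$. Hence $\cos\varphi_1\ge cd^2$.

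The standard formula for $DT$ [16] gives $DT=O(\cos^{-1}\varphi_1)$ and $D^2T=O(\cos^{-3}\varphi_1)$, which are the required bounds. Time reversal gives the conditions for $T^{-1}$. By Lemma 1 the Katok–Strelcyn theorem applies.

*The Pinsker algebra.* What follows is a version of Hopf's argument. The partitions of $\Omega\times S^1$ by dyadic boxes increase to the partition into points. By the Rokhlin–Sinai theory [18], it suffices to show that each of them has trivial tail under $g^1$. Moreover, the future and past tails of a finite partition agree modulo null sets.

Let $f$ be bounded and measurable with respect to one such tail. It has a version $f^+$ depending only on the remote future of the itinerary, and a version $f^-$ depending only on the remote past. Put $F_x^\pm(t)=f^\pm(g^tx)$, regarded as elements of $L^1_{\rm loc}(\mathbb R)$. For almost every $x\in\Sigma$ we have $F^+_x=F_x^-=:F_x$.

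By the Borel–Cantelli lemma, for almost every $(x,t)$ the point $g^{t+n}x$ has distance at least $n^{-2}$ from the boundaries of the boxes and from $\partial\Omega\times S^1$ once $|n|$ is large. If $y$ lies on the stable manifold of $x$, the differences of the successive free paths are summable. After a time shift, the trajectory of $y$ therefore approaches that of $x$ exponentially, and the two itineraries eventually agree. So $F_y^+$ is a translate of $F_x^+$. The same holds for $F^-$ along unstable manifolds.

By absolute continuity, the stable manifolds through the typical points of a typical unstable manifold fill a set of positive measure. On this set all $F_x$ are translates of a single function $F$. By ergodicity this is true almost everywhere.

The flow thus has as a factor the translation flow on $\mathbb R/H$, where $H$ is the closed group of periods of $F$. The case $H=\{0\}$ is impossible, since $\mathbb R$ carries no invariant probability. A discrete $H\neq\{0\}$ would give an eigenfunction, contrary to weak mixing. So $H=\mathbb R$, and $f$ is constant. ∎

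## 3. Gaussian Beams and Scalloped Mirrors

I first collect some facts about changing the table. Choose cutoffs $\chi_1$ and $\chi_2$ which localize near $\partial W$ and near the circle $\rho=r$. The map

$$q\mapsto q+(b-1)\chi_1(q)\,q+(R(\theta)-r)\chi_2(\rho)\,e_\rho$$

is a bi-Lipschitz map of $\Omega(1,r)$ onto $\Omega(b,R)$, and it is affine in $(b,R)$. Pulled back by it, the Dirichlet form and the $L^2$ product depend smoothly on $(b,R)$ in norm. The min-max principle gives, uniformly in $j$,

$$E_j(\tilde\Omega)=E_j(\Omega)\big(1+O(\operatorname{dist}(\Omega,\tilde\Omega))\big). \tag{4}$$

If $\Omega^{(i)}\to\Omega$, then by compactness any normalized eigenfunctions for $E_j(\Omega^{(i)})$ have a subsequence whose pull-backs converge in $H^1$ to a normalized eigenfunction for $E_j(\Omega)$. Comparison with a large square gives

$$\mathcal N(p)\le Cp^2. \tag{5}$$

A normalized real eigenfunction $\psi$ with eigenvalue $E$ satisfies, for $\zeta\in C^2(\overline\Omega)$,

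$$\int_\Omega\zeta\,(|\nabla\psi|^2-E\psi^2)=\tfrac12\int_\Omega\psi^2\Delta\zeta . \tag{6}$$

It also satisfies Rellich's identity

$$\int_{\partial\Omega}(X\cdot\nu)|\partial_\nu\psi|^2=\int_\Omega\Big(2\langle DX\,\nabla\psi,\nabla\psi\rangle-\operatorname{div}X\,(|\nabla\psi|^2-E\psi^2)\Big). \tag{7}$$

On a finite table (7) holds for all Lipschitz vector fields $X$. Indeed, all interior angles are less than $2\pi$, so $\nabla\psi=O(\mathrm{dist}^{-1/2+c})$ at the corners [19], and the corners contribute nothing. On any table (7) holds for smooth $X$ supported away from $\Gamma$.

Consider a smooth family $\Omega_s$ of finite tables with fixed nodes and velocity field $X$. By (4) the $E_j(s)$ are Lipschitz, so for almost every $s$ all of them are differentiable. At such an $s$, Hadamard's formula

$$E_j'(s)=-\int_{\partial\Omega_s}(X\cdot\nu)|\partial_\nu\psi|^2 \tag{8}$$

holds for *every* normalized eigenfunction $\psi$ of $E_j(s)$. To see this, recall from first-order perturbation theory [20] that the one-sided derivatives of the levels meeting at $E_j(s)$ are the eigenvalues of a quadratic form on the eigenspace. This form is minus the right side of (7). Ordered levels which meet and are differentiable have equal derivatives, so the form is scalar.

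To measure concentration on $\gamma_0$, introduce the convex weight

$$V(q)=|q-O_1|+|q-O_2|+(|q_1|-1)_+^5, \tag{9}$$

which is $C^4$ on $\overline\Omega$. With $V''$ its Hessian, put

$$J(\psi)=E^{-1}\int_\Omega\langle V''\nabla\psi,\nabla\psi\rangle .$$

**Lemma 4.** *(a) On a finite table, with an absolute constant $C$,*

$$J(\psi)\le CE^{-1}\Big(1+\int_\Gamma|\partial_\nu\psi|^2\Big).$$

*(b) On any fixed table, if $E\to\infty$ and $J(\psi)\to0$ along a sequence of eigenfunctions, then $\psi^2d^2q$ converges weakly to normalized length on $\gamma_0$.*

*Proof.* (a) Take $X=\nabla V$ in (7). By (6) the divergence term is $O(1)$. On $\partial D_1$ we have $\nu=-(q-O_1)/r$. The three terms of $V$ contribute to $X\cdot\nu$ the amounts $-1$, at most $1$, and at most $0$. Thus $X\cdot\nu\le0$ there, and likewise on $\partial D_2$. Dropping these two boundary terms gives (a).

(b) Pass to a subsequence along which $\psi^2d^2q\to\varpi$ and $E^{-1}\partial_i\psi\,\partial_j\psi\,d^2q\to\varpi_{ij}$ on $\overline\Omega$. By (6), $\varpi_{11}+\varpi_{22}=\varpi$.

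Off the axis $q_2=0$, the Hessians of the first two terms of $V$ are non-negative of rank one with different kernels. On the axis they are positive in the direction $e_2$. Behind the discs the third term is positive in the direction $e_1$. So $V''$ is positive definite on $\overline\Omega\setminus\gamma_0$ and has kernel $\mathbb Re_1$ on $\gamma_0$. Since $J\to0$, the measure $\varpi$ is carried by $\gamma_0$, and $\varpi_{12}=\varpi_{22}=0$.

Now take

$$X=\zeta(q)\,(|q-O_1|^2-r^2)(|q-O_2|^2-r^2)\,e_1,$$

with $\zeta$ smooth and supported near $\gamma_0$. This field vanishes on $\partial\Omega$. Dividing (7) by $E$ gives $\int\partial_1X_1\,d\varpi=0$. The restriction of $X_1$ to $\gamma_0$ is an arbitrary smooth function vanishing at the endpoints. So $\varpi$ annihilates every smooth function of mean zero on $\gamma_0$, which identifies $\varpi$. ∎

Next I need trajectories which linger near $\gamma_0$.

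**Lemma 5.** *For every $n\ge1$ there is a ray which leaves $\partial D_1$ or $\partial D_2$ perpendicularly, makes $n$ transversal reflections alternately on these two discs, and then heads straight for $O_3$. The polar angles $\theta_n$ of its last segment are distinct for different $n$.*

*Proof.* Minimize $|x_0-x_1|+\dots+|x_{n-1}-x_n|+|x_n-O_3|$, with the $x_i$ lying alternately in the two closed discs. The convex hull of any two of the discs of radius $r$ about $O_1,O_2,O_3$ misses the third. So for $i\ge1$ the segment joining the two neighbours of $x_i$ misses the disc containing $x_i$.

At a minimum, $x_i$ therefore lies on the circle, and the unit vectors pointing to its neighbours add up to a positive multiple of the exterior normal of the disc. This is a transversal reflection. Similarly, the first segment is normal at $x_0$. No segment meets a further obstacle.

If the ray is sent back from the third obstacle, it first returns there after exactly $2n+1$ reflections. Hence $\theta_n$ determines $n$. ∎

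Fix an accumulation point $\theta_*$ of the $\theta_n$.

I use the standard construction of reflected Gaussian beams [12] in the following form. Let a ray start perpendicularly from the boundary point with arc-length coordinate $\sigma=v$, and make finitely many transversal reflections at smooth points. Prolong each segment slightly beyond its ends. Near each segment there is a function $a\,e^{ipS}$, with $S$ smooth and independent of $p$, and $a$ smooth and polynomial in $h=1/p$, such that:

a) On the segment, $S$ is the path length from the start, $\nabla S$ is the unit velocity, and $a|_{h=0}\ne0$. Moreover $\operatorname{Im}S\ge c\,\mathrm{dist}^2$, where dist is the distance from the segment.

b) $(\Delta+p^2)(ae^{ipS})=O(p^{-3})$.

c) On the boundary near each reflection, the two adjacent functions cancel up to $O(p^{-3})$ in $C^2$. On the boundary near the start, the first function equals the *real* function $e^{-p(\sigma-v)^2}$ with the same accuracy.

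The Taylor coefficients of $S$ and $a$ on the ray solve ordinary differential equations, with initial values fixed by c). They therefore depend smoothly on $v$.

From now on fix $0<\epsilon<1/20$. The following proposition is the main step.

**Proposition 6.** *Let $\Omega(b,R)$ be a finite table with $R$ constant near $\theta_*$, and let $\eta>0$. There are a finite table $\tilde\Omega=\Omega(\tilde b,\tilde R)$ within distance $\eta$ of it, an integer $m>1/\eta$, and a non-empty finite set $\mathcal C$ of indices, with these properties.*

*(1) $\tilde R-R$ is constant outside a closed interval $I\subset(\theta_*-\eta,\theta_*+\eta)\setminus\{\theta_*\}$ of length $4m^{-\epsilon/2}$, on which $R$ is constant. The nodes of $\tilde R$ divide $I$ into $m^4$ equal parts.*

*(2) The levels $E_j(\tilde\Omega)$, $j\in\mathcal C$, exceed $1/\eta$, differ from each other by less than $\eta$, and satisfy $E_j^{1/4-\epsilon}<\#\mathcal C$.*

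*(3) Every normalized eigenfunction belonging to one of these levels has $J(\psi)<\eta$.*

*Properties (2) and (3) persist, with the same $\mathcal C$, for all tables near $\tilde\Omega$.*

*Proof.* The last sentence follows from (4) and the compactness statement after it.

Let $\rho_0$ be the value of $R$ near $\theta_*$. Choose $n$ so that $\theta_n\ne\theta_*$ lies within $\eta$ of $\theta_*$ and inside the interval of constancy. Let $\ell$ be the length of the ray of Lemma 5 up to the circle $\rho=\rho_0$. Since $\ell\ge3n/2$, it can be made as large as we please. Next choose a small $s_0\in(0,\eta/4)$, and finally a large integer $m$. Implied constants may depend on $n$ and $s_0$, but not on $m$ or on $s\in[0,s_0]$. Put

$$p(s)=\frac{\pi m}{\ell+s},\qquad w=m^{-\epsilon/2},\qquad\omega=m^{-1/2+\epsilon/2}. \tag{10}$$

*The smooth mirrors.* Launch rays perpendicularly from the boundary points $\sigma=v$ near the starting point $v=0$ of our ray. A dispersing wavefront has no focal points. So for small $v$ the last segments form a smooth family without crossings, and the path length $\Lambda$ along them is a smooth function of position.

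The equation $\Lambda=\ell+s$ defines a curve $\rho=G(\theta,s)$. The ray $v$ meets it at an angle $\theta(v,s)$, where $\theta(0,s)=\theta_n$ and $\partial_v\theta\ne0$. The ray $v=0$ is radial, so $G-\rho_0+s$ and its $\theta$-derivative vanish at $\theta_n$ for every $s$.

Let $ae^{ipS}$ be the last term of the Gaussian beam along the ray $v$. By the implicit function theorem, the equation

$$\operatorname{Re}S+h\arg a=\ell+s \tag{11}$$

defines a curve $\rho=G(\theta,s)+H(\theta,s,v,h)$, with $H$ smooth up to and including $h=0$. The functions $\operatorname{Re}S$ and $\Lambda$ have the same value and gradient on the ray. Hence $H$ and $\partial_\theta H$ vanish at $\theta=\theta(v,s)$, $h=0$. By differentiation, so does $\partial_sH$.

For $h=1/p(s)$, equation (11) says that the phase of the beam is $\pi m$. Thus *the beam is exactly real on this curve*.

Choose $M\asymp w/\omega=m^{1/2-\epsilon}$ values $v_i$ such that, for all $s$, the angles $\theta(v_i,s)$ lie within $w/2$ of $\theta_n$ and are at least $5\omega$ apart. Let $\chi$ be smooth, equal to 1 on $[-1,1]$, and supported in $[-2,2]$. Define

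$$Z_s(\theta)=\chi\Big(\frac{\theta-\theta_n}{w}\Big)(G-\rho_0+s)+\sum_{i=1}^M\chi\Big(\frac{\theta-\theta(v_i,s)}{\omega}\Big)H\big(\theta,s,v_i,1/p(s)\big).$$

This function is supported in $I=[\theta_n-2w,\theta_n+2w]$, and the terms of the sum have disjoint supports. Since $h=O(\omega^2)$, on the $i$th support we have $H=O(\omega^2)$, while $\partial_\theta H$ and the total $s$-derivative of $H$ are $O(\omega)$. Together with the second-order vanishing of $G-\rho_0+s$, this gives

$$\|Z_s\|=O(w),\qquad\partial_\theta^2Z_s=O(1),\qquad\partial_sZ_s=O(w). \tag{12}$$

Let $\Omega_s^*=\Omega(b+s,\,R-s+Z_s)$. For $|\theta-\theta(v_i,s)|\le\omega$, its third obstacle is bounded by the curve (11) of the $i$th beam.

*The quasimodes.* Take $p=p(s)$, and cut off each term of the $i$th beam smoothly at distance $c_1\omega$ from its segment. The errors so caused are $O(e^{-cm^\epsilon})$. Choose $c_1$ so small that the tubes about the last segments are disjoint, and that each meets the boundary of the third obstacle only along its own curve (11). The prolonged ends of all tubes lie inside the obstacles.

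Add the terms of the beam, take the imaginary part, and restrict to $\Omega^*_s$. The result vanishes on $\Gamma$. By c) it is $O(m^{-3})$ in $C^2$ on the two circles. Subtract an extension of these boundary values which is supported near the circles. This gives $u_i$ in the domain of the Dirichlet Laplacian with

$$\|(\Delta+p^2)u_i\|_{L^2}=O(m^{-3}).$$

Near the middle of the last segments, the $u_i$ have disjoint supports and $L^2$ norms at least $cm^{-1/4}$. Every $u$ in their $M$-dimensional span therefore satisfies

$$\|(\Delta+p^2)u\|_{L^2}\le CM^{1/2}m^{1/4-3}\|u\|_{L^2}\le Cm^{-2}\|u\|_{L^2}.$$

By the spectral theorem, $\Omega_s^*$ has at least $M$ levels within $O(m^{-2})$ of $p(s)^2$.

*The scallops.* Replace $Z_s$ by its piecewise linear interpolant on $m^4$ equal subintervals of $I$. This gives a smooth family $\Omega_s$ of finite tables with fixed nodes. For large $m$ they satisfy (1) and lie within $\eta$ of the given table.

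By (12), $\operatorname{dist}(\Omega_s,\Omega^*_s)=O(m^{-4})$. By (4), the levels just found move by $O(m^{-2})$. Put $E_j(s)=E_j(\Omega_s)$ and $f_j(s)=E_j(s)-p(s)^2$. For large $m$,

$$N(s):=\#\{j:|f_j(s)|<1/m\}\ge M\qquad\text{for all }s\in[0,s_0]. \tag{13}$$

The outward normal velocity of $\partial\Omega_s$ is zero on the two circles. By (12) and the choice of $W$, it is at least $1/2$ on $\Gamma$. So for almost every $s$, (8) gives

$$-E_j'(s)\ge\tfrac12\int_\Gamma|\partial_\nu\psi|^2 \tag{14}$$

for every normalized eigenfunction $\psi$ of $E_j(s)$.

*The eigenfunctions.* Put $E_*=p(0)^2$. The centre $p(s)^2$ of the spectral window moves slowly: $|dp^2/ds|\le2E_*/\ell$. The integral of $f_j'$ over $\{|f_j|<1/m\}$ is the increment of $f_j$ truncated at $\pm1/m$, so its modulus is at most $2/m$. By (5), only $O(E_*)$ indices ever enter the window. Hence

$$\int_0^{s_0}\sum_{|f_j(s)|<1/m}\big(-E_j'(s)\big)\,ds\le\frac{CE_*}{m}+\frac{2E_*}{\ell}\int_0^{s_0}N(s)\,ds<\frac{3E_*}{\ell}\int_0^{s_0}N(s)\,ds .$$

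The last inequality holds for large $m$ by (13).

There is thus an $s$ at which (14) holds and the mean of the non-negative numbers $-E_j'(s)$ over the window is less than $3E_*/\ell$. At least half of them are at most $6E_*/\ell$. Let $\mathcal C$ be the set of these indices, and let $\tilde\Omega=\Omega_s$.

For $j\in\mathcal C$ we have $E_*\le2E_j$. So (14) and Lemma 4(a) give

$$J(\psi)\le C\big(\ell^{-1}+E_j^{-1}\big)$$

with an absolute constant $C$. This proves (3), if first $\ell$ and then $m$ is large. Finally, $\#\mathcal C\ge M/2\ge cm^{1/2-\epsilon}$, whereas $E_j^{1/4-\epsilon}=O(m^{1/2-2\epsilon})$. The levels lie in an interval of length $2/m$ about $p(s)^2$, so (2) holds as well. ∎

## 4. Failure of the Universal Signatures

It remains to repeat this step infinitely often without losing the classical chaos.

THEOREM

*Let $0<\epsilon<1/20$. There is a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ of the form (2) with the following properties. Its boundary consists of a point $Q$ and countably many analytic dispersing arcs, which accumulate only at $Q$ and have curvature between two positive constants.*

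*(1) The billiard flow is a K-system, hence ergodic and mixing. Every periodic orbit is isolated and hyperbolic, with Lyapunov exponent at least $\lambda_0>0$.*

*(2) There are non-empty finite sets of indices $\mathcal C_k$, tending to infinity, such that $|E_n-E_{n'}|<1/k$ and $\#\mathcal C_k>E_n^{1/4-\epsilon}$ for $n,n'\in\mathcal C_k$. For every real orthonormal eigenbasis and every $f\in C(\overline\Omega)$,*

$$\int_\Omega f\,\psi_n^2\,d^2q\longrightarrow\frac23\int_{-3/4}^{3/4}f(q_1,0)\,dq_1\qquad\Big(n\to\infty,\ n\in\bigcup_k\mathcal C_k\Big). \tag{15}$$

*(3) Along the same indices, for every bounded continuous $\Phi$,*

$$\frac1A\int_\Omega\Phi(\psi_n)\,d^2q\longrightarrow\Phi(0). \tag{16}$$

*(4) For any quadratic polynomial $\overline{\mathcal N}(p)$, in particular for Weyl's,*

$$\limsup_{p\to\infty}\frac1{\mathcal N(p)}\sum_{2\le p_n\le p}\alpha_n^4=\infty. \tag{17}$$

*Proof.* Let $f_1,f_2,\dots$ be dense in the continuous functions on $B\times S^1$, where $B$ is a closed disc containing all tables. Start with $\Omega_0=\Omega(1,r)$ and a small closed ball $\mathcal B_0$ of tables about it.

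Suppose that $\Omega_{k-1}$ is finite, with $R$ constant near $\theta_*$, and is the centre of a closed ball $\mathcal B_{k-1}$. Apply Proposition 6 with some $\eta_k<1/k$. This yields $\Omega_k$, $m_k$, $I_k$ and $\mathcal C_k$, and the new $R$ is again constant near $\theta_*$. Let

$$d_k=4m_k^{-4-\epsilon/2}$$

be the spacing of the new nodes. Take $\eta_k$ so small that $\Omega_k$ lies in the interior of $\mathcal B_{k-1}$. For $k\ge2$ require also $\eta_k<d_{k-1}$ and $\eta_k<1/(2m_{k-1})$, so that $m_k>2m_{k-1}$.

Since $\Omega_k$ is mixing, there is a time $t_k$ with

$$|\operatorname{Cor}_{\Omega_k}(f_i,t_k)|<1/k\qquad(i\le k). \tag{18}$$

Choose a closed ball $\mathcal B_k\subset\mathcal B_{k-1}$ about $\Omega_k$, of radius less than $2^{-k}$, in which properties (2) and (3) of Proposition 6 persist. By Lemma 2 we may also require that (18) holds for every scalloped table in $\mathcal B_k$.

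The $\Omega_k$ converge to a table $\Omega$ lying in all the balls. The intervals $I_k$ are disjoint and tend to $\theta_*$, and the $k$th step changes $R$ outside $I_k$ only by a constant. So $\Omega$ is scalloped, and its nodes accumulate only at the boundary point $Q$ with angle $\theta_*$.

(1) The statement about periodic orbits is Lemma 1.

Suppose the flow had a non-constant eigenfunction, which we may take of mean zero and norm one. For $f_i$ close to it in $L^2$, we would have $|\operatorname{Cor}_\Omega(f_i,t)|\ge1/2$ for all $t$. This contradicts (18) for $\Omega$. So the flow is weakly mixing.

To verify condition (3) of sect. 2, put $\beta=\epsilon/(8+\epsilon)$. Then

$$|I_k|=4(d_k/4)^\beta,\qquad m_k^4=(d_k/4)^{\beta-1}.$$

Given a small $\delta$, let $k$ be the first index with $d_k<\delta$. Take as the two subarcs those lying over $I_k$ and over $[\theta_*-\delta,\theta_*+\delta]$. Both have length $O(\delta^\beta)$, and the second covers every $I_i$ with $i>k$. The rest of the boundary consists of $O(1+\sum_{i<k}m_i^4)=O(\delta^{\beta-1})$ smooth arcs. By Proposition 3 the flow is a K-flow.

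(2) Since $\Omega\in\mathcal B_k$, the statements about the levels hold, and $J(\psi_n)<1/k$ for $n\in\mathcal C_k$. Lemma 4(b) gives (15).

(3) For $t>0$ and any neighbourhood $U$ of $\gamma_0$, the set $\{|\psi_n|>t\}$ has area at most

$$|U|+t^{-2}\int_{\Omega\setminus U}\psi_n^2 .$$

The integral tends to zero by (15), and $|U|$ is arbitrarily small. So $\psi_n\to0$ in measure, which gives (16).

(4) Let $E$ be the largest level with index in $\mathcal C_k$. The numbers $\overline{\mathcal N}(p_n)$, $n\in\mathcal C_k$, differ by $O(1)$, while the indices $n$ are distinct integers. Hence, for large $k$,

$$\sum_{n\in\mathcal C_k}\delta_n^4\ge c\,(\#\mathcal C_k)^5\ge cE^{5/4-5\epsilon}.$$

By (5), the average in (17) at $p=\sqrt E$ is at least $cE^{1/4-5\epsilon}(\log E)^{-2}$. This tends to infinity because $\epsilon<1/20$. ∎

I close with some comments on the scope of the result.

i) The limit in (16) has no density. Thus both parts of Conjecture II fail: the existence of a limit density, and its Gaussian form. No choice of eigenbasis repairs this.

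ii) Equation (17) contradicts the moment law of Conjecture I, eq. (25) of [1]. I do not claim that the $\alpha_n$ fail to converge in distribution, or that the conjectured variance bound fails.

iii) The scarred orbit is an ordinary hyperbolic orbit between two exact circles. The infinitely many corners are far from it. The table can be taken arbitrarily close, in Lipschitz distance, to the finite dispersing billiard $\Omega(1,r)$.

iv) The construction needs infinitely many corners. It leaves Conjecture II open for dispersing billiards with finitely many smooth arcs and for smooth negatively curved surfaces, and it does not conflict with [5]. The exceptional states produced here are sparse, so a version of (1) along a subsequence of density one is not refuted either.

Thus the K-property, even together with uniform instability of every periodic orbit, does not force Gaussian wave functions. A valid form of Conjecture II must either exclude exceptional states or assume more about the boundary.
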